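\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[A short proof of hyperbolic symmetry]{A short proof of symmetry for a
$p$-Laplace equation in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dutta and Sandeep on the radial symmetry
and sharp decay of positive finite energy solutions of
\[
-\Delta_p u-\lambda u^{p-1}=u^{q-1}\quad\text{in }\mathbb{H}^n,
\]
in the full range $1<p<n$, $p<q\le\frac{np}{n-p}$,
$0\le\lambda<\left(\frac{n-1}{p}\right)^p$. We reflect simultaneously in all
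hyperplanes outside a shrinking ball, which forces the gradient to be nonzero at
every interior contact point. As a result, no estimate on the size of the critical
set and no weighted Sobolev inequality is needed.
\end{abstract}

\maketitle

\section{Introduction}

The first step in describing the extremals of a Sobolev inequality is usually to
show that positive solutions of its Euler--Lagrange equation are radial. For the
Poincar\'e--Sobolev inequality on the hyperbolic space $\Hn$ of curvature $-1$,
that equation is
\begin{equation}\label{eq}
\begin{cases}
-\Delta_p u-\lambda u^{p-1}=u^{q-1}\quad\text{in }\Hn,\\
u\ge0,\quad u\in\mathcal D^{1,p}(\Hn).
\end{cases}
\end{equation}
Here $1<p<n$, $p<q\le p^*=\frac{np}{n-p}$ and
$0\le\lambda<\left(\frac{n-1}{p}\right)^p$. The operator is
$\Delta_pu=\divg(|\nabla u|^{p-2}\nabla u)$, the space $\mathcal D^{1,p}(\Hn)$ is
the completion of $C_c^1(\Hn)$ for $\|\nabla u\|_{L^p}$, and solutions are
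understood weakly.

The rate of decay is determined by
\[
F(t)=t^{p-1}\big(n-1-(p-1)t\big),\qquad F'(t)=(p-1)t^{p-2}(n-1-pt).
\]
On $\left[\frac{n-1}{p},\frac{n-1}{p-1}\right]$ this function decreases from
$\left(\frac{n-1}{p}\right)^p$ to $0$. Let $\alpha=\alpha_\lambda$ be the root of
$F(\alpha)=\lambda$ in this interval. Then
\begin{equation}\label{alpha}
p\alpha>n-1,\qquad F'(\alpha)<0,\qquad \alpha^p>\lambda .
\end{equation}
The purpose of this article is to give a simpler proof of the following result
\cite[Theorem 1.1]{DuS}.

\begin{theorem}[Dutta--Sandeep]\label{main}
Let $u\not\equiv0$ solve \eqref{eq}. Then $u(x)=\Phi(d(O,x))$ for some $O\in\Hn$
and some positive, strictly decreasing
$\Phi\in C^1([0,\infty))\cap C^\infty((0,\infty))$ with $\Phi'(0)=0$. There are
constants $c,C>0$ such that
\[
ce^{-\alpha t}\le\Phi(t)\le Ce^{-\alpha t}\quad(t\ge0),\qquad
ce^{-\alpha t}\le-\Phi'(t)\le Ce^{-\alpha t}\quad(t\ge1),
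\]
and $\Phi'(t)/\Phi(t)\to-\alpha$ as $t\to\infty$.
\end{theorem}

In Euclidean space and for $p=2$, symmetry theorems of this kind go back to the
moving plane argument of Gidas, Ni and Nirenberg \cite{GNN}. For $p\ne2$ the
classical maximum principles are unavailable on the critical set
$\{\nabla u=0\}$. Damascelli and Pacella \cite{DP} overcame this for $p<2$, and
Damascelli and Sciunzi \cite{DS1,DS2} did so for all $p$ when the nonlinearity is
positive. For the critical equation in $\R^n$ the full range of $p$ was reached
through the asymptotic estimates of V\'etois \cite{Ve} and Sciunzi \cite{Sc}; see
also \cite{OSV}. Another approach to Euclidean problems is Brock's continuous
symmetrization \cite{Br}, recently applied in balls and annuli by Zhan \cite{Zh}.

For \eqref{eq}, the case $p=2$ is treated in \cite{ADG,MS}. For general $p$ the
only earlier proof known to us is that of \cite{DuS}. After finding the
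asymptotics of $u$ and $|\nabla u|$, it controls the moving planes at infinity by
a weighted Hardy inequality. To pass the critical set it transfers the theory of
\cite{DS1,DS2} to $\Hn$. This involves weighted estimates for second derivatives,
integrability of negative powers of $|\nabla u|$, weighted Poincar\'e inequalities,
and a study of the components of $\{\nabla u\ne0\}$.

We replace the Hardy inequality and all of this theory by two observations.
\begin{enumerate}
\item Consider a region where $u$ exceeds its reflection. Testing the equation
once more shows that a weighted mean of $\lambda+u^{q-p}-|\nabla\log u|^p$ over
the region is small if the region is far away, or if both gradients are small on
it. But this quantity has a negative limit at infinity and is positive at critical
points. So one inequality excludes both situations (Lemma \ref{witness}).
\item Suppose the reflection inequality holds for \emph{all} half-spaces outside a
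ball. Then the reflections of a point $x$ fill an explicit convex set, on which
$u\ge u(x)$. This supplies an interior ball at the mirror image of any contact
point, so the gradient there is nonzero and the linear strong maximum principle
applies (Lemma \ref{strict}).
\end{enumerate}
Since the ball is centred at a maximum point of $u$, the centre of symmetry is
known from the outset.

The asymptotic estimates are part of Theorem \ref{main}, and for them we keep the
plan of \cite{DuS}: comparison with radial barriers through Picone's inequality
(as in \cite{Xi,OSV}), followed by a blow-up at infinity whose limit is reduced to
one variable by reflections (compare \cite{LZ}). We shorten it by using simpler
barriers, and by a Riccati equation that replaces the linearized equation and the
second blow-up of \cite{DuS}. The two observations also have precedents.
Integrating the divergence of a vector field, as in (1), is a familiar source of
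Hardy inequalities; see \cite{DD}. Reflection in all hyperplanes outside a fixed
set was used by Chow and Gulliver \cite{CG} for geometric flows. The idea of
varying the direction of the plane in order to apply Hopf's lemma on the critical
set is due to \cite{DP}, and an interior ball at a contact point is used in a
similar way by Bobkov \cite{Bo} for nodal sets.

Section \ref{prelim} lists the standard results we use and proves a comparison
principle. Section \ref{decay} contains the estimates at infinity, and Section
\ref{symmetry} completes the proof of Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

\subsection{Notation and standard results}
Gradients, divergences, integrals, the distance $d$ and the balls $B_\rho(x)$ all
refer to the hyperbolic metric. We write $A(\xi)=|\xi|^{p-2}\xi$ and
$p'=\frac{p}{p-1}$. We use the Poincar\'e and Sobolev inequalities
$\|\phi\|_{L^p}+\|\phi\|_{L^{p^*}}\le C\|\nabla\phi\|_{L^p}$ on
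$\mathcal D^{1,p}(\Hn)$, and the following local facts. Their constants do not
depend on $x$, because $\Hn$ is homogeneous.

\begin{itemize}
\item[(R1)] \cite{Se} If $0\le v\in W^{1,p}(B_3(x))$ solves
$-\Delta_pv=hv^{p-1}$, where $\|h\|_{L^s(B_3(x))}\le M$ and $s>n/p$, then
$\sup_{B_2(x)}v\le C(n,p,s,M)\inf_{B_2(x)}v$.
\item[(R2)] \cite{DiB,To} If $v\in W^{1,p}(B_2(x))$ and $|v|+|\Delta_pv|\le M$,
then $\|v\|_{C^{1,\theta}(B_1(x))}\le C$, where $\theta\in(0,1)$ and $C$ depend
only on $n,p,M$.
\item[(R3)] \cite{GT} A positive $C^{1,\theta}$ solution of the equation in
\eqref{eq} is smooth where its gradient is nonzero. If $\omega\ge0$ is smooth on
the closure of a bounded domain and $\divg(\mathcal M\nabla\omega)\le0$, with
$\mathcal M$ smooth and positive definite on that closure, then $\omega\equiv0$ as
soon as $\omega$ and $\nabla\omega$ vanish together at an interior point or at a
smooth boundary point.
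\end{itemize}

A \emph{half-space} $H$ is a component of the complement of a totally geodesic
hyperplane. We denote the reflection in $\partial H$ by $\sigma_H$ and put
$v_H=v\circ\sigma_H$. For $x\ne y$, the set $H(x,y)=\{z:d(z,x)<d(z,y)\}$ is the
half-space that contains $x$ and whose reflection sends $x$ to $y$. For any point
$O$,
\begin{equation}\label{bisector}
\sinh d\big(O,H(x,y)\big)=
\frac{\big(\cosh d(O,x)-\cosh d(O,y)\big)_+}{2\sinh\frac12d(x,y)} .
\end{equation}
Indeed, in the hyperboloid model $\cosh d(z,x)=-[z,x]$, where $[\cdot,\cdot]$ is
the Lorentz product. Hence $H(x,y)=\{z:[z,e]>0\}$ for the unit vector
$e=(x-y)/(2\sinh\frac12d(x,y))$, and the left side of \eqref{bisector} equals
$(-[O,e])_+$.

\subsection{Picone's inequality and comparison}
For $v>0$ set $Qv=-v^{1-p}\Delta_pv$. Multiplying $v$ by a positive constant does
not change $Qv$. We call $v$ \emph{admissible} on an open set $\Omega$ if it is
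positive and $C^1$ near $\overline\Omega$, and $|\nabla\log v|$ and $Qv$ are
bounded functions on $\Omega$. In that case, weakly in $\Omega$,
\begin{equation}\label{log}
\divg A(\nabla\log v)=-Qv-(p-1)|\nabla\log v|^p .
\end{equation}

\begin{lemma}\label{picone}
Let $u,v$ be admissible on an open set $D$, with $u\in L^p(D)$, $u>v$ in $D$ and
$u=v$ on $\partial D$. Put
\[
a=\nabla\log u,\qquad b=\nabla\log v,\qquad G=|a|+|b|,\qquad w=1-(v/u)^p .
\]
Then, reading $G^{p-2}|\nabla w|^2$ as $0$ where $G=0$,
\begin{align}
\int_Du^pG^{p-2}|\nabla w|^2&\le C_p\int_D(Qu-Qv)\,u^pw,\label{P1}\\
\int_D(Qu-|a|^p)\,u^pw^2&=2\int_Du^pw\,A(a)\cdot\nabla w.\label{P2}
\end{align}
\end{lemma}

\begin{proof}
In $D$ we have $0<w<1$ and $|\nabla w|\le p|a-b|$. Let $\phi$ be $u^pw$ or
$u^pw^2$. Then $\phi=0$ on $\partial D$ and $\phi+|\nabla\phi|\le Cu^p$. So $\phi$
is the limit in $W^{1,1}(D)$ of the compactly supported Lipschitz functions
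$\eta_k(\phi-1/k)_+$, where $\eta_k$ are standard cut-offs of large balls.
Therefore $\int_D(\nabla\phi\cdot Y+\phi\divg Y)=0$ for every bounded vector field
$Y$ with bounded divergence.

By \eqref{log}, the choice $\phi=u^pw^2$, $Y=A(a)$ gives \eqref{P2}. The choice
$\phi=u^pw=u^p-v^p$, $Y=A(a)-A(b)$ gives
\[
\int_D\big(u^pE(a,b)+v^pE(b,a)\big)=\int_D(Qu-Qv)\,u^pw,
\]
where $E(a,b)=|a|^p-|b|^p-pA(b)\cdot(a-b)$. By Taylor's formula,
\[
E(a,b)\ge p\min\{1,p-1\}\,|a-b|^2\int_0^1(1-t)|b+t(a-b)|^{p-2}\,dt
\ge c_pG^{p-2}|a-b|^2,
\]
since $|b+t(a-b)|$ is at most $G$ on $[0,1]$ and at least $G/4$ on one of
$[0,\frac14]$, $[\frac34,1]$. Likewise $E(b,a)\ge0$, and \eqref{P1} follows.
\end{proof}

\begin{lemma}\label{comparison}
Let $u,v$ be admissible on an open set $\Omega\ne\Hn$, with $u\in L^p(\Omega)$. If
$Qu\le Qv$ in $\Omega$ and $u\le v$ on $\partial\Omega$, then $u\le v$ in
$\Omega$.
\end{lemma}

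\begin{proof}
Otherwise let $D$ be a component of $\Omega\cap\{u>v\}$. By \eqref{P1}, $w$ is a
positive constant in $D$. But $w=0$ on $\partial D\ne\emptyset$.
\end{proof}

\section{Decay of the solution and of its gradient}\label{decay}

From now on $u\not\equiv0$ is a solution of \eqref{eq}, and constants may depend
on $u$.

\subsection{Local bounds}

\begin{lemma}\label{regular}
The function $u$ is positive and tends to $0$ at infinity. Moreover
\begin{equation}\label{C1}
\|u\|_{C^{1,\theta}(B_1(x))}\le Cu(x)\qquad\text{for all }x\in\Hn .
\end{equation}
In particular $u$ is admissible on $\Hn$, with $Qu=\lambda+u^{q-p}$.
\end{lemma}

\begin{proof}
We take one step of the Brezis--Kato iteration \cite{BK}. Let $\beta=p^*/p$,
$u_m=\min\{u,m\}$, $\psi=uu_m^{\beta-1}$ and
$h=\lambda+u^{q-p}\le\lambda+1+u^{p^*-p}$. Testing \eqref{eq} with
$uu_m^{p(\beta-1)}$ gives $\int|\nabla\psi|^p\le\beta^p\int h\psi^p$. As
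$\psi^p\le u^{p^*}$, the Sobolev and H\"older inequalities yield, for any $K>0$,
\[
\|\psi\|_{L^{p^*}}^p\le C(\lambda+1+K^{p^*-p})\int u^{p^*}
+C\Big(\int_{\{u>K\}}u^{p^*}\Big)^{p/n}\|\psi\|_{L^{p^*}}^p .
\]
Fix $K$ so large that the last term can be absorbed, and let $m\to\infty$. We get
$u\in L^{\beta p^*}(\Hn)$, so $h$ is bounded in $L^{\beta n/p}(B_3(x))$ uniformly
in $x$. By (R1), $u>0$ and
\[
\sup_{B_2(x)}u\le C\inf_{B_2(x)}u\le C\|u\|_{L^p(B_2(x))}.
\]
Thus $u$ is bounded and tends to $0$ at infinity. Applying (R2) to
$u/\sup_{B_2(x)}u$ gives \eqref{C1}.
\end{proof}

For the rest of the article, \emph{$O$ is a point where $u$ attains its maximum},
and $r(x)=d(O,x)$.

\subsection{The sharp rate of decay}

\begin{theorem}\label{sharp}
There are $c,C>0$ such that $ce^{-\alpha r}\le u\le Ce^{-\alpha r}$ in $\Hn$.
\end{theorem}

\begin{proof}
If $\psi=\psi(r)$ and $\psi'>0$, then \eqref{log} and $\Delta r=(n-1)\coth r$ give
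\[
Q(e^{-\psi})=F(\psi')+(p-1)(\psi')^{p-2}\psi''+(n-1)(\coth r-1)(\psi')^{p-1}.
\]
We apply Lemma \ref{comparison} three times on sets $\{r>R\}$ with $R$ large, each
time multiplying the barrier by a constant to obtain the inequality on $\{r=R\}$.

First let $\kappa=\frac{n-1}{p}$. For large $r$ we have
$Q(e^{-\kappa r})\ge\kappa^p\ge Qu$, so $u\le Ce^{-\kappa r}$. Hence
$Qu=\lambda+o(r^{-2})$. Next, the functions $W_\pm=e^{-(\alpha r\pm1/r)}$ satisfy
\[
QW_\pm=\lambda\pm|F'(\alpha)|\,r^{-2}+O(r^{-3}),
\]
so $QW_-\le Qu\le QW_+$ for large $r$. Also $W_-\in L^p(\{r>R\})$ by
\eqref{alpha}. Therefore $cW_-\le u\le CW_+$ outside a ball. On the closed ball
$u$ is positive and continuous.
\end{proof}

\subsection{The gradient at infinity}
In this subsection we use the upper half-space model $\{z\in\R^n:z_n>0\}$. Its
volume element is $z_n^{-n}dz$ and, in terms of the Euclidean norm,
\begin{equation}\label{dist}
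\cosh d(z,y)=1+\frac{|z-y|^2}{2z_ny_n}.
\end{equation}

\begin{theorem}\label{gradient}
We have $|\nabla\log u|(x)\to\alpha$ as $r(x)\to\infty$.
\end{theorem}

\begin{proof}
Let $r_k=r(x_k)\to\infty$. Choose isometries $T_k$ with $T_k(e_n)=x_k$ and
$T_k(e^{r_k}e_n)=O$, and put $v_k=(u\circ T_k)/u(x_k)$. By \eqref{dist},
$r(T_kz)-r_k\to-\log z_n$ locally uniformly. By Theorem \ref{sharp} and
\eqref{C1}, a subsequence of $v_k$ converges in $C^1_{\rm loc}$ to a function $v$
satisfying
\begin{equation}\label{eigen}
-\Delta_pv=\lambda v^{p-1},\qquad cz_n^\alpha\le v\le Cz_n^\alpha .
\end{equation}
Lemma \ref{liouville} below shows that $v$ is a multiple of $z_n^\alpha$. So along
the subsequence $|\nabla\log u|(x_k)\to|\nabla\log v|(e_n)=\alpha$. Since the
sequence $x_k$ was arbitrary, the theorem follows.
\end{proof}

The next statement is \cite[Theorem 1.2]{DuS}, written in the half-space model.

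\begin{lemma}\label{liouville}
A $C^1$ function $v$ that satisfies \eqref{eigen} with $c,C>0$ is a constant
multiple of $z_n^\alpha$.
\end{lemma}

\begin{proof}
By (R1) and (R2), $v$ is admissible. Let $x_n<y_n$ and $H=H(x,y)$. By
\eqref{dist}, $H$ is bounded in the Euclidean sense, so
$\int_Hv^p\le C\int_Hz_n^{p\alpha-n}dz<\infty$. Lemma \ref{comparison} gives
$v\le v_H$ in $H$, and in particular $v(x)\le v(y)$. By continuity, $v$ depends
only on $z_n$.

Write $\log v=\varphi(s)$ with $s=\log z_n$, and put
$\zeta=|\varphi'|^{p-2}\varphi'$. Since $|\nabla s|=1$ and $\Delta s=1-n$,
equation \eqref{log} becomes
\[
\zeta'=(n-1)\zeta-(p-1)|\zeta|^{p'}-\lambda .
\]
This is a scalar autonomous equation with $C^1$ right side, so $\zeta$ is
monotone. Hence $\varphi(s)-\alpha s$ is convex or concave on $\R$. It is bounded
by \eqref{eigen}, so it is constant.
\end{proof}

\section{Proof of radial symmetry}\label{symmetry}

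Call a half-space $H$ \emph{good} if $u\le u_H$ in $H$, and \emph{bad} otherwise.
We shall prove that every half-space at positive distance from $O$ is good. The
first lemma shows that a failure of the inequality can always be detected in a
fixed compact set, at a point where the two gradients are not both small.

\begin{lemma}\label{witness}
There are $R,\ve>0$ such that every bad half-space $H$ contains a point $x$ with
\begin{equation}\label{wit}
u(x)>u_H(x),\qquad r(x)\le R,\qquad
|\nabla\log u|(x)+|\nabla\log u_H|(x)\ge\ve .
\end{equation}
\end{lemma}

\begin{proof}
Let $D$ be a component of $H\cap\{u>u_H\}$. We use Lemma \ref{picone} and its
notation with $v=u_H$, and put $V=u^{q-p}$. In $D$,
\[
Qu-Qv=V\big(1-(1-w)^{(q-p)/p}\big)\le\tfrac qp\,Vw,
\]
so \eqref{P1} gives $\int_Du^pG^{p-2}|\nabla w|^2\le C\int_DVu^pw^2$. Now apply
the Cauchy--Schwarz inequality to the right side of \eqref{P2}, using
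$|A(a)|\le G^{p/2}G^{(p-2)/2}$. If $\langle\cdot\rangle$ denotes the mean over $D$
with weight $u^pw^2$, the result is
\begin{equation}\label{key}
\big|\big\langle\lambda+V-|a|^p\big\rangle\big|
\le C(p,q)\,\langle G^p\rangle^{1/2}\langle V\rangle^{1/2}.
\end{equation}
The functions $V$ and $|a|=|\nabla\log u|$ are bounded and do not depend on $H$,
and $G\le2\sup_{\Hn}|a|$. So the following choices are independent of $H$ and $D$.

As $r\to\infty$ we have $V\to0$ and, by Theorem \ref{gradient},
$\lambda+V-|a|^p\to\lambda-\alpha^p<0$. Fix $R$ so large that \eqref{key} is
impossible for $D\subset\{r>R\}$, and that $|a|\ge\alpha/2$ on $\{r=R\}$. Let
$m>0$ be the minimum of $V$ on $\{r\le R\}$. If $D\subset\{r<R\}$ and $G<\ve$
throughout $D$, then \eqref{key} implies $m-\ve^p\le C\ve^{p/2}$. Fix
$\ve\in(0,\alpha/2]$ for which this is false.

Since $D$ is connected, it either meets $\{r=R\}$ or lies in $\{r<R\}$. In both
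cases it contains a point satisfying \eqref{wit}.
\end{proof}

We need a simple case of Hopf's lemma for the $p$-Laplacian (see \cite{Va}), and
include its proof.

\begin{lemma}\label{hopf}
If $B$ is a ball, $y\in\partial B$ and $u\ge u(y)$ in $B$, then $\nabla u(y)\ne0$.
\end{lemma}

\begin{proof}
Let $B=B_\rho(z)$, $t=d(z,\cdot)$ and $h=u(y)+\tau(\rho^{p'}-t^{p'})$ with
$\tau>0$. Then $A(\nabla h)=-(\tau p')^{p-1}t\nabla t$, and the field $t\nabla t$
is smooth. So for small $\tau$ we have
$-\Delta_ph\le u(y)^{q-1}\le-\Delta_pu$ in $B$. Since $h\le u$ on $\partial B$,
testing with $(h-u)_+$ gives $h\le u$ in $B$. Equality holds at $y$, where the
inward normal derivative of $h$ is positive.
\end{proof}

The next lemma takes the place of a strong comparison principle.

\begin{lemma}\label{strict}
Let $\delta>0$, and suppose that all half-spaces at distance at least $\delta$
from $O$ are good. Let $H$ be one of them, with inward unit normal $\nu$. Then
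$u<u_H$ in $H$, and $\partial_\nu u<0$ at each point of $\partial H$ where
$\nabla u\ne0$.
\end{lemma}

\begin{proof}
Put $\omega=u_H-u$, which is nonnegative in $H$. Suppose first that a point
$x\in\overline H$ satisfies
\begin{equation}\label{touch}
\omega(x)=0,\qquad\nabla u(x)=\nabla u_H(x)\ne0 .
\end{equation}
On a small ball $B$ about $x$, the functions $u$ and $u_H$ are smooth, and
$\mathcal M=\int_0^1DA(\nabla u+t\nabla\omega)\,dt$ is smooth and positive
definite. In $B\cap H$,
\[
-\divg(\mathcal M\nabla\omega)=\lambda(u_H^{p-1}-u^{p-1})+u_H^{q-1}-u^{q-1}\ge0 .
\]
So by (R3), \eqref{touch} implies that $\omega\equiv0$ in $B\cap H$.

Let $Z=\{x\in H:\omega(x)=0\}$. We claim that
\begin{equation}\label{claim}
\nabla u(\sigma_Hx)\ne0\qquad\text{for every }x\in Z .
\end{equation}
Fix $x\in Z$, put $y=\sigma_Hx$, and define
\[
\Psi(z)=\cosh r(z)+2\sinh\delta\,\sinh\tfrac12d(x,z),\qquad
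L=\{z:\Psi(z)\le\Psi(x)\}.
\]
By \eqref{bisector}, a point $z\ne x$ lies in $L$ exactly when
$d(O,H(x,z))\ge\delta$. Since $H(x,y)=H$, we have $y\in L$. Since all these
half-spaces are good, $u\ge u(x)=u(y)$ on $L$.

The function $\Psi$ is smooth near $y$. It is strictly convex along the geodesic
from $x$ to $y$, because $(\cosh r)''=\cosh r$ along unit speed geodesics and
$\sinh$ is convex on $[0,\infty)$. Hence either $\Psi(y)<\Psi(x)$, or
$\Psi(y)=\Psi(x)$ and $\nabla\Psi(y)\ne0$. In both cases $L$ contains a ball with
$y$ on its boundary, and Lemma \ref{hopf} proves \eqref{claim}.

Each $x\in Z$ is an interior minimum of $\omega$, so by \eqref{claim} it satisfies
\eqref{touch}. Thus $Z$ is both open and closed in $H$. The point $\sigma_HO$ lies
in $H$, but by \eqref{claim} it is not in $Z$, because $\nabla u(O)=0$. Since $H$
is connected, $Z=\emptyset$.

Finally, on $\partial H$ we have $\omega=0$ and
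$\nabla\omega=-2(\partial_\nu u)\nu$, so $\partial_\nu u\le0$. A point of
$\partial H$ with $\partial_\nu u=0$ and $\nabla u\ne0$ would satisfy
\eqref{touch}, which contradicts $Z=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step I: every half-space at positive distance from $O$ is good.}
Such a half-space is determined by the point $P\ne O$ of its boundary nearest to
$O$. Denote it by $H_P$; its reflection depends smoothly on $P$. The set
$\mathcal B=\{P\ne O:H_P\text{ is bad}\}$ is open by continuity, and bounded by
Lemma \ref{witness}. Suppose it is not empty, and let
$\delta=\sup_{\mathcal B}r>0$. As $\mathcal B$ is open, the supremum is not
attained. So $\delta$ satisfies the hypothesis of Lemma \ref{strict}.

Choose $P_k\in\mathcal B$ converging to a point $P$ with $r(P)=\delta$, and write
$H_k=H_{P_k}$ and $H=H_P$. Let $x_k\in H_k$ satisfy \eqref{wit}, and put
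$y_k=\sigma_{H_k}x_k$, so that $u(x_k)>u(y_k)$. Along a subsequence
$x_k\to x\in\overline H$, and then $u(x)\ge u_H(x)$. Lemma \ref{strict} forces
$x\in\partial H$. Hence $y_k\to x$ as well, and \eqref{wit} gives
$2|\nabla\log u|(x)\ge\ve$. By Lemma \ref{strict} again, $\partial_\nu u(x)<0$.

The geodesic segments from $y_k$ to $x_k$ cross $\partial H_k$ orthogonally and
shrink to $x$, so their unit tangents converge to $\nu(x)$. Therefore $u$
decreases along them for large $k$. This contradicts $u(x_k)>u(y_k)$.

\smallskip
\noindent\textbf{Step II: the radial profile.}
If $r(x)>r(y)$, then $H(x,y)$ is at positive distance from $O$, so $u(x)\le u(y)$
by Step I. By continuity $u=\Phi(r)$. Since $u$ is $C^1$ and has a maximum at $O$,
we have $\Phi\in C^1([0,\infty))$ and $\Phi'(0)=0$. Integrating \eqref{eq} over
$B_t(O)$ gives
\[
-(\sinh t)^{n-1}|\Phi'(t)|^{p-2}\Phi'(t)
=\int_0^t\big(\lambda\Phi^{p-1}+\Phi^{q-1}\big)(\sinh s)^{n-1}\,ds>0 .
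\]
So $\Phi'<0$ on $(0,\infty)$, and $\Phi$ is smooth there. Theorem \ref{sharp}
gives the bounds for $\Phi$, and Theorem \ref{gradient} gives
$\Phi'/\Phi\to-\alpha$. The positive continuous function $-\Phi'/\Phi$ therefore
lies between two positive constants on $[1,\infty)$, which gives the bounds for
$-\Phi'$.
\end{proof}

\end{document}
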